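\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Advection-diffusion with measurable diffusivities]{Optimal stability estimates and uniqueness for advection-diffusion equations with measurable diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on advection-diffusion equations whose diffusion matrix is uniformly elliptic but only measurable in time and space. The first is an optimal stability estimate in Kantorovich--Rubinstein distances with logarithmic cost. It holds for Sobolev velocity fields in the DiPerna--Lions range $p,q>1$, $1/p+1/q\le1$, and it is uniform in the limit of vanishing diffusivity. Earlier estimates of this kind required a constant or weakly differentiable diffusivity. The second is a uniqueness theorem for velocity fields with $L^1$ vorticity and, in the plane, with measure vorticity.
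\end{abstract}

\maketitle

\section{Introduction}

A solute carried by groundwater through layered soil, or heat carried by a mixture of two fluids, is moved by a velocity field and spread by a diffusivity that jumps from place to place. The standard model for such a quantity $\theta$ is the Cauchy problem
\begin{equation}\label{eq:AD}
\left\{\begin{array}{rcll}
\partial_t\theta+\nabla\cdot(u\theta)&=&\nabla\cdot(A\nabla\theta)&\quad\text{in }(0,T)\times\R^d,\\
\theta(0,\cdot)&=&\theta^0&\quad\text{in }\R^d,
\end{array}\right.
\end{equation}
with a velocity field $u=u(t,x)$ and a diffusion matrix $A=A(t,x)$.

For Sobolev velocity fields, the qualitative theory of \eqref{eq:AD} goes back to DiPerna and Lions \cite{DL} when $A=0$, and to Le Bris and Lions \cite{LBL08,LBL19} for variable $A$. It gives no rates of convergence. Energy estimates do give rates, but these need strongly converging data and degenerate as the diffusivity tends to zero.

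Estimates without these drawbacks grew out of the work of Crippa and De Lellis \cite{CDL} on Lagrangian flows. Their Eulerian form \cite{BOS,Seis17,Seis18} uses the Kantorovich--Rubinstein distance
\begin{equation}\label{eq:D}
\D_\delta(\theta_1,\theta_2)=\min_\pi\iint\log\Bigl(1+\frac{|x-y|}{\delta}\Bigr)\,d\pi(x,y),
\end{equation}
where $\theta_1,\theta_2$ have equal integrals and $\pi$ runs over the couplings of $(\theta_1-\theta_2)^+$ and $(\theta_1-\theta_2)^-$. A bound on $\D_\delta$ says that the two densities are weakly close at the length scale $\delta$. For $A_i=\kappa_iI$ with constant $\kappa_i>0$, Navarro-Fern\'andez, Schlichting and Seis \cite[Theorem 1]{NSS} proved that
\begin{equation}\label{eq:NSS}
\sup_{0\le t\le T}\D_\delta(\theta_1(t),\theta_2(t))\lesssim\D_\delta(\theta_1^0,\theta_2^0)+1+\frac{\|u_1-u_2\|_{L^1(L^p)}+|\kappa_1-\kappa_2|\,\|\nabla\theta_2\|_{L^1(L^1)}}{\delta}
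\end{equation}
when $u_i\in L^1(W^{1,p})$ and $\theta_i\in L^\infty(L^1\cap L^q)\cap L^1(W^{1,1})$, with $p,q>1$ and $1/p+1/q\le1$. An application to finite volume schemes is given in \cite{NS}. The proof of \eqref{eq:NSS} relies on the translation invariance of the Laplacian, and variable diffusivities are left open in \cite{NSS}.

The closest results for variable coefficients are those of Li and Luo \cite{LL} and, for rougher drifts, of Li and Mu \cite{LM}. They concern probability solutions of Fokker--Planck equations and are proved by coupling the underlying stochastic processes. Their diffusion matrix may degenerate, but it must have a Sobolev regular square root, whose gradient enters the estimate. Moreover, to bring \eqref{eq:AD} into their form one has to add $\nabla\cdot A$ to the drift, which costs a further derivative of $A$; see \cite[Section 2.1]{LL}. A single interface across which $A$ jumps is thus already excluded.

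The purpose of this paper is to show that \emph{no regularity of the diffusivity is needed}. An estimate of the form \eqref{eq:NSS} holds for all measurable matrices with bounded ellipticity ratio, for the same exponents, and uniformly as the diffusivity vanishes. We also extend the uniqueness theorem of \cite{NSS} for $L^1$ vorticities to finite energy solutions with such matrices.

For measurable $A$, the diffusive contribution to $\frac{d}{dt}\D_\delta$ has no sign. We therefore evolve the Kantorovich potential by the two dual equations, and measure by a convex variational problem how far the results are from a common function with logarithmic modulus of continuity. The minimizer acts as a Lipschitz truncation in the spirit of \cite{AF}, and its Lagrange multipliers are optimal transport plans. Hence the advection can be handled as in \cite{CDL,Seis17}. The diffusion turns out to increase the functional essentially only where the gradient of a dual solution lies in a narrow range of values. To prove this, we strengthen the translation argument of \cite{FP,NSS} by the reflection coupling of Lindvall and Rogers \cite{LR}. A hole-filling argument as in \cite{Widman} then selects a range that carries almost no dissipation.

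\medskip

\emph{Notation.} We abbreviate $L^a((0,T);L^b(\R^d))$ by $L^a(L^b)$, and $m'$ is the exponent conjugate to $m$. Matrices carry the operator norm, and $B_R$ is the ball of radius $R$ about the origin. We fix an even mollifier $\rho_\ell\ge0$ supported in $B_\ell$, and cutoffs $\chi_R\in C_c^\infty(B_{2R};[0,1])$ with $\chi_R=1$ on $B_R$ and $|\nabla\chi_R|\le2/R$. Constants $C_d$ depend only on $d$. In Sections \ref{s:tools} and \ref{s:stab}, the constants $C$ and those implied by $\lesssim$ depend only on the quantities listed in Theorem \ref{thm:1}.

\medskip

\emph{Plan of the paper.} Section \ref{s:results} states the theorems and Section \ref{s:optimal} discusses their sharpness. Section \ref{s:tools} collects facts on Kantorovich potentials and on solutions of \eqref{eq:AD}. The two theorems are proved in Sections \ref{s:stab} and \ref{s:uniq}.

\section{Main results}\label{s:results}

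For $\kappa\ge0$ and $\Lambda\ge1$, let $\A(\kappa,\Lambda)$ be the class of measurable, not necessarily symmetric, matrix fields $A$ such that almost everywhere
\begin{equation}\label{eq:HA}
Az\cdot z\ge\kappa|z|^2\quad\text{for all }z\in\R^d,\qquad|A|\le\Lambda\kappa.
\end{equation}
The choice $\kappa=0$ is the continuity equation. On the velocity field and the datum we make the standing assumptions of \cite{NSS}:
\begin{gather}
u\in L^1(W^{1,p}),\qquad(\nabla\cdot u)^-\in L^1(L^\infty),\qquad p\in(1,\infty],\label{eq:Hu}\\
\theta^0\in L^1\cap L^q,\qquad\int|x|\,|\theta^0|\,dx<\infty,\qquad q\in(1,\infty],\quad\frac1p+\frac1q\le1.\label{eq:Hth}
\end{gather}

A \emph{finite energy solution} is a distributional solution $\theta\in L^\infty(L^1\cap L^q)$ of \eqref{eq:AD} with $\kappa\nabla\theta\in L^2(L^2)$, taken weakly continuous in time. It is unique, and it exists if in addition $\theta^0\in L^2$. For other data, \emph{the solution} is defined by continuity in $L^1$. If $A$ is constant, every distributional solution in $L^\infty(L^1\cap L^q)$ is the solution in this sense. These facts are recalled in Lemma \ref{lem:sol}.

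\begin{theorem}\label{thm:1}
For $i=1,2$, let $\theta_i$ be the solution of \eqref{eq:AD} with matrix $A_i\in\A(\kappa_i,\Lambda)$, velocity field $u_i$ as in \eqref{eq:Hu} and datum $\theta_i^0$ as in \eqref{eq:Hth}. Assume $\int\theta_1^0=\int\theta_2^0$. Let $s\in[2,\infty]$ and, with the convention $0/0=0$, set
\[
\eps=\|u_1-u_2\|_{L^1(L^p)}+\frac{\|A_1-A_2\|_{L^2(L^s)}}{\sqrt{\kappa_1+\kappa_2}}.
\]
Then for every $\delta>0$,
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\D_\delta(\theta_1(t),\theta_2(t))\le C_d\,\D_\delta(\theta_1^0,\theta_2^0)+C\Bigl(1+\|\nabla u_1\|_{L^1(L^p)}+\log\Bigl(1+\frac\eps\delta\Bigr)\Bigr).
\end{equation}
The constant $C$ depends only on $d,p,q,\Lambda$ and on upper bounds for
\[
\kappa_iT,\qquad\|u_i\|_{L^1(L^p)},\qquad\|(\nabla\cdot u_i)^-\|_{L^1(L^\infty)},\qquad\|\theta_i^0\|_{L^1\cap L^q},\qquad\int|x|\,|\theta_i^0|\,dx.
\]
\end{theorem}

No lower bound on $\kappa_1$ or $\kappa_2$ is involved, and the two need not be comparable. For instance, $A_1=0$ and $A_2=\kappa a(t,x)$ with $a\in\A(1,\Lambda)$ gives the rate $\sqrt{\kappa T}$ in the zero-diffusivity limit. Finite values of $s$ allow perturbations such as the displacement of a bounded interface, which are not small in the uniform norm.

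\begin{remark}
For $A_i=\kappa_iI$ and $s=\infty$, the second term in $\eps$ is comparable to $\sqrt T\,|\sqrt{\kappa_1}-\sqrt{\kappa_2}|$. Thus \eqref{eq:main} implies the estimate obtained by inserting the entropy bound $\|\nabla\theta_2\|_{L^1(L^1)}\lesssim\sqrt{T/\kappa_2}$ into \eqref{eq:NSS}. The two statements differ in how they use the hypotheses. In \cite{NSS}, the bounds on the solutions are assumed, and the conditions on $(\nabla\cdot u)^-$ and on the moments serve to verify them. Our proof uses these two conditions directly, and $C$ depends on them.
\end{remark}

Our second result concerns velocity fields outside the class \eqref{eq:Hu}. Let $d\ge2$ and
\begin{equation}\label{eq:Hk}
u(t)=k*\omega(t),\qquad|k(x)|\lesssim|x|^{1-d},\qquad|\nabla k(x)|\lesssim|x|^{-d},
\end{equation}
with a matrix-valued kernel $k\in C^1(\R^d\setminus\{0\})$.

\begin{theorem}\label{thm:2}
Let $A\in\A(\kappa,\Lambda)$ with $\kappa>0$, and let $u$ be given by \eqref{eq:Hk}. Assume that either
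\begin{enumerate}
\item[(a)] $\omega\in L^1(L^1)$ and $\nabla\cdot u(t)\ge-a(t)$ for some $0\le a\in L^1(0,T)$; or
\item[(b)] $d=2$, $k(x)=x^\perp/(2\pi|x|^2)$, and $\omega(t)$ is a weakly measurable family of signed measures with $\int_0^T|\omega(t)|(\R^2)\,dt<\infty$.
\end{enumerate}
Then for every $\theta^0\in L^1\cap L^\infty$, problem \eqref{eq:AD} has exactly one distributional solution $\theta\in L^\infty(L^1\cap L^\infty)$ with $\nabla\theta\in L^2(L^2)$.
\end{theorem}

Velocity fields as in (a), with further conditions on the kernel, were treated for $A=0$ in \cite{BoCr,CNSS}. The case $A=\kappa I$ is \cite[Theorem 2]{NSS}, where the class of solutions is defined by $\nabla\theta\in L^1(L^1)$, and Sobolev diffusion coefficients are considered in \cite{Luo,LM}. If the total variation in (b) is \emph{bounded} in time, then $u\in L^\infty(BMO^{-1})$ and the result is known, see \cite{SSSZ,QX}. Here it is only integrable in time.

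\section{On the sharpness of Theorem \ref{thm:1}}\label{s:optimal}

We examine the ingredients of \eqref{eq:main} in turn. The lower bounds come from the dual formula \eqref{eq:KR} below.

\medskip

\emph{The distance between the coefficients.} Neither the length scale $\eps$ nor the logarithm can be improved, even for constant coefficients. In \cite[Section 3]{NSS} a lower bound for perturbations of the diffusivity is given only in the Wasserstein distance. Oscillating data give one in $\D_\delta$ itself.

\begin{example}
Let $u_i=0$, $A_1=\kappa I$, $A_2=2\kappa I$, $s=\infty$ and $\ell=\sqrt{\kappa T}$, so that $\eps=\ell/\sqrt3$. Take $\theta_i^0=\gamma(x)\cos(x_1/\ell)$, with $\gamma$ the standard Gaussian. By concavity of the logarithm, $\zeta=\frac12\log(1+2\ell/\delta)\cos(x_1/\ell)$ is admissible in \eqref{eq:KR}. It is an eigenfunction of the Laplacian, and $\int\gamma\cos^2(x_1/\ell)\ge\frac12$. Hence
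\[
\D_\delta(\theta_1(T),\theta_2(T))\ge\frac{e^{-1}-e^{-2}}4\log\Bigl(1+\frac\eps\delta\Bigr)\qquad\text{for all }\kappa,\delta>0.
\]
The same data and test function give such a bound for $A_i=0$, $u_1=0$, $u_2=\pi\ell e_1/T$ and $p=\infty$.
\end{example}

\emph{The ellipticity ratio.} For measurable matrices, the bound on $\Lambda$ cannot be replaced by a bound on $|A|$.

\begin{example}
Let $d\ge2$, $T=1$ and $1/\ell\in2\mathbb N$. Let $a(x)=1$ if $\lfloor x_2/\ell\rfloor$ is even and $a(x)=0$ otherwise. Take
\[
u_i=0,\qquad A_1=A_2=a\,e_1\otimes e_1+\kappa I,\qquad\theta_1^0=a\one_{(0,1)^d},\qquad\theta_2^0=(1-a)\one_{(0,1)^d}.
\]
Then $\eps=0$ and $\D_\ell(\theta_1^0,\theta_2^0)\le\log2$. As $\kappa\to0$, the solutions converge weakly in $L^2$ to those of $\partial_t\theta=a\,\partial_1^2\theta$. In this limit $\theta_2$ is stationary, while $\theta_1(1)$ gives a mass $c>0$, independent of $\ell$, to $S=(2,3)\times(0,1)^{d-1}$. Testing with $\zeta=(\log(1+1/\ell)-\log(1+\operatorname{dist}(x,S)/\ell))^+$ yields
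\[
\liminf_{\kappa\to0}\D_\ell(\theta_1(1),\theta_2(1))\ge c\log(1+1/\ell),
\]
which is unbounded as $\ell\to0$.
\end{example}

\emph{The velocity gradient.} Already for $A=0$, the linear growth in $\|\nabla u_1\|_{L^1(L^p)}$ is attained by running the exponential mixers of \cite{ACM} backwards. For $p=1$, Bou-Rabee and Cooperman \cite{BRC} have constructed incompressible flows on the torus that mix to the scale $e^{-U\log U}$ with $\|\nabla u\|_{L^1(L^1)}\lesssim U$. The periodic analogue of \eqref{eq:main} is therefore false at that endpoint.

\section{Kantorovich potentials and finite energy solutions}\label{s:tools}

Let $\Omega$ be $\R^d$ or a flat torus. On a torus we identify functions with their periodic extensions, and we represent a pair of points by lifts $x,y$ for which $|x-y|$ is the geodesic distance. For $M>0$ put
\[
c_M(z)=\log(1+Mz),\qquad K_M=\{g:\Omega\to\R:\ |g(x)-g(y)|\le c_M(|x-y|)\text{ for all }x,y\}.
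\]
The set $K_M$ is convex, and its elements are $M$-Lipschitz. We shall use that
\[
c_M'=Me^{-c_M},\qquad c_M''=-(c_M')^2,\qquad M\partial_Mc_M(z)=zc_M'(z)\in[0,1].
\]
Since $c_M(|x-y|)$ is a metric, the Kantorovich--Rubinstein theorem \cite[Theorems 1.3 and 1.14]{Villani} states that the minimum in \eqref{eq:D} is attained and
\begin{equation}\label{eq:KR}
\D_\delta(\theta_1,\theta_2)=\sup\Bigl\{\int(\theta_1-\theta_2)\zeta\,dx:\ \zeta\in K_{1/\delta}\text{ bounded}\Bigr\}.
\end{equation}
We call a bounded $g\in K_M$ a \emph{potential} for $\xi\in L^1(\Omega)$ if it maximizes $\int\xi g$ among the bounded elements of $K_M$. This forces $\int\xi=0$. In integrals against couplings we write $z=|x-y|$.

\begin{lemma}\label{lem:pot}
Let $g$ be a potential for $\xi$. There is a coupling $\pi$ of $\xi^+$ and $\xi^-$ such that, for $\pi$-almost all $(x,y)$, we have $z>0$ and
\begin{equation}\label{eq:plan}
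g(x)-g(y)=c_M(z),\qquad\nabla g(x)=\nabla g(y)=c_M'(z)\frac{x-y}{z}.
\end{equation}
If $\Omega$ is a torus and $\xi$ is Lipschitz, then moreover
\begin{equation}\label{eq:refl}
\int\nabla\xi\cdot\nabla g\,dx\ge2\int|\xi|\,|\nabla g|^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal coupling. The first identity in \eqref{eq:plan} follows from \eqref{eq:KR}. The marginals of $\pi$ are mutually singular and absolutely continuous, so for $\pi$-almost all pairs $z>0$ and $g$ is differentiable at $x$ and at $y$. The function $g-c_M(|\cdot-y|)$ is maximal at $x$, and $g+c_M(|x-\cdot|)$ is minimal at $y$. This gives the second identity.

For \eqref{eq:refl}, let $g_\ell(x)$ be the average of $g$ over $x+B_\ell$. Then $g_\ell\in K_M$. Suppose that $z>2\ell$, put $e=(x-y)/z$, and let $w^*=w-2(w\cdot e)e$ be the reflection of $w$. By Taylor's formula,
\begin{align*}
g_\ell(x)-g_\ell(y)&=\frac1{|B_\ell|}\int_{B_\ell}\bigl(g(x+w)-g(y+w^*)\bigr)\,dw\\
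&\le\frac1{|B_\ell|}\int_{B_\ell}c_M(z+2w\cdot e)\,dw\le c_M(z)-\frac{2\ell^2}{d+2}\,c_M'(z+2\ell)^2.
\end{align*}
Integrating against $\pi$, we obtain
\[
\frac{2(d+2)}{\ell^2}\int\xi\,(g-g_\ell)\,dx\ge4\iint_{\{z>2\ell\}}c_M'(z+2\ell)^2\,d\pi.
\]
Let $\ell\to0$. Since $\xi,g\in H^1$, Plancherel's theorem shows that the left-hand side tends to $\int\nabla\xi\cdot\nabla g$. The right-hand side increases to $4\iint c_M'(z)^2d\pi$, which equals $2\int|\xi||\nabla g|^2$ by \eqref{eq:plan}.
\end{proof}

We turn to equation \eqref{eq:AD}. Call the coefficients \emph{regular} if $u\in C_c^\infty([0,T]\times\R^d)$ and $A\in\A(\kappa,\Lambda)$ is smooth with bounded derivatives. General coefficients are approximated by regular ones $u^j,A^j$ as follows. We extend them periodically in time, mollify in $(t,x)$, and multiply the velocity field, which is now bounded, by $\chi_{R_j}$ with $R_j\to\infty$ fast enough. Then $u^j$, $\nabla u^j$ and $A^j$ converge in $L^1_{\rm loc}$, and each norm of the coefficients that occurs in Theorem \ref{thm:1} increases at most by $o(1)$.

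For fixed $t\in[0,T]$ and $\psi\in C_c^\infty(\R^d)$, the \emph{dual problem} is
\begin{equation}\label{eq:dual}
\partial_\tau\phi=v\cdot\nabla\phi+\nabla\cdot(\hat A\nabla\phi)\quad\text{in }(0,t)\times\R^d,\qquad\phi(0)=\psi,
\end{equation}
where $v(\tau)=u(t-\tau)$ and $\hat A(\tau)=A(t-\tau)^{\mathsf T}$. Note that $\hat A\in\A(\kappa,\Lambda)$. For regular coefficients we have
\begin{equation}\label{eq:duality}
\int\theta(t)\psi\,dx=\int\theta^0\phi(t)\,dx,
\end{equation}
and the maximum principle and the usual energy estimates give, for $1\le m\le\infty$,
\begin{equation}\label{eq:apriori}
\|\phi\|_{L^\infty}\le\|\psi\|_{L^\infty},\qquad\|\phi\|_{L^\infty(L^m)}\lesssim\|\psi\|_{L^m},\qquad\sqrt\kappa\,\|\nabla\phi\|_{L^2(L^2)}\lesssim\|\psi\|_{L^2}.
\end{equation}
The last two bounds also hold for $(\theta,\theta^0)$ in place of $(\phi,\psi)$. Their constants depend only on $\|(\nabla\cdot u)^-\|_{L^1(L^\infty)}$. The next lemma is essentially known, compare \cite{DL,LBL19,Nash}.

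\begin{lemma}\label{lem:sol}
Assume \eqref{eq:HA} and \eqref{eq:Hu}, and let $q$ be as in \eqref{eq:Hth}. For $\theta^0\in L^1\cap L^q\cap L^2$ there is a unique finite energy solution, and $\theta^0\mapsto\theta(t)$ extends to a linear contraction $S(t)$ of $L^1$. Every finite energy solution equals $S(t)\theta^0$. If $A$ is constant, so does every distributional solution in $L^\infty(L^1\cap L^q)$.

If $\theta^0$ satisfies \eqref{eq:Hth}, the solutions $\theta^j(t)$ for the coefficients $u^j,A^j$ converge to $S(t)\theta^0$ against bounded continuous functions, and for large $j$
\begin{equation}\label{eq:moment}
\sup_{0\le t\le T}\int(1+|x|)\,|\theta^j(t)|\,dx\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Existence follows from the a priori bounds by weak compactness. Fix $t$ and $\psi$. In the same way, a subsequence of the dual solutions $\phi^j$ converges to a weakly continuous solution $\phi$ of \eqref{eq:dual} that obeys \eqref{eq:apriori}. Let $\theta$ be any finite energy solution, and let a subscript $\ell$ denote convolution with $\rho_\ell$. Testing \eqref{eq:AD} with the time reversal of $\phi_\ell$ gives
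\[
\int\theta(t)\psi_\ell-\int\theta^0\phi_\ell(t)=\iint\theta\bigl(u\cdot\nabla\phi_\ell-(u\cdot\nabla\phi)_\ell\bigr)+\iint\bigl(A\nabla\theta_\ell\cdot\nabla\phi-A\nabla\theta\cdot\nabla\phi_\ell\bigr),
\]
where $\phi$ is evaluated at the reversed time on the right. By the commutator lemma \cite[Lemma II.1]{DL}, the first bracket tends to zero in $L^1(L^p)$ if $p<\infty$. If $p=\infty$, it tends to zero in $L^1_{\rm loc}$ and is bounded by a multiple of $\|\nabla u\|_{L^\infty_x}$. In both cases the first integral vanishes as $\ell\to0$. So does the second, because the gradients are in $L^2$ unless $A=0$. For constant $A$ the second integral is absent, and no gradient bound is needed.

Thus \eqref{eq:duality} holds with a function $\phi$ that does not depend on $\theta$. This gives uniqueness and the contraction property. By density, \eqref{eq:duality} also holds for $S(t)\theta^0$ with any $\theta^0\in L^1$, which identifies the solutions. Uniqueness and density likewise show that $\theta^j(t)\to S(t)\theta^0$ in distributions.

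It remains to prove \eqref{eq:moment}, which also upgrades the convergence. By linearity and approximation, it suffices to consider regular coefficients and $0\le\theta^0\in C_c^\infty$. With $\langle x\rangle=\sqrt{1+|x|^2}$,
\[
\frac d{dt}\int\theta\,(\log\theta+2\langle x\rangle)\le\|(\nabla\cdot u)^-\|_{L^\infty}\|\theta\|_{L^1}+2\|u\|_{L^p}\|\theta\|_{L^{p'}}+\kappa\int\Bigl(2\Lambda|\nabla\theta|-\frac{|\nabla\theta|^2}\theta\Bigr),
\]
and the last term is at most $\Lambda^2\kappa\|\theta\|_{L^1}$. We integrate in time and use $\theta\log\theta\lesssim\theta^{\min\{q,2\}}$ at the initial time and $\theta(\log\theta+\langle x\rangle)\ge-e^{-\langle x\rangle}$ at the final time.
\end{proof}

\section{Stability for measurable diffusivities: Proof of Theorem \ref{thm:1}}\label{s:stab}

We shall split a test function $\zeta\in K_{1/\delta}$ into pieces of amplitude $N$ that are smooth on the scale $\delta e^N$, where $N$ runs through a geometric sequence. Most of the work concerns a single piece. The room between the scales $\delta$ and $\delta e^N$ will be used to absorb the effect of the diffusion.

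Throughout, $N\ge N_0$, where $N_0$ is large depending on the quantities listed in Theorem \ref{thm:1}. We set
\[
r=\min\Bigl\{2,\frac{1+p}2\Bigr\},\qquad\sigma=\frac{r-1}3,\qquad\nu=e^{-N^\sigma},\qquad n=2\Lambda N^\sigma,\qquad H=26\Lambda e^{2n},
\]
so that $1<r<p$. Define even convex functions $\beta$ and $\Gamma$ by
\[
\beta(0)=\beta'(0)=0,\quad\beta''(h)=(1+|h|)^{r-2},\qquad\qquad\Gamma(h)=\nu\Lambda^2\bigl(\cosh(h/\Lambda)-1\bigr).
\]
Then $\beta(h)$ is comparable to $\min\{h^2,|h|^r\}$, and
\begin{equation}\label{eq:bG}
|\beta'(h)|\le|h|,\qquad|\beta'|^{r'}\lesssim\beta,\qquad\Gamma''\le\nu+|\Gamma'|/\Lambda.
\end{equation}
For smooth functions $\varphi_1,\varphi_2$ on a flat torus $\T$ with $|\varphi_i|\le N/8$, our functional is
\begin{equation}\label{eq:Q}
\mathcal Q_M(\varphi_1,\varphi_2)=\min_{f\in2K_M,\ g\in K_M}\int_\T\beta(\varphi_1-f)+\beta(\varphi_2-f)+\Gamma(f-g)\,dx.
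\end{equation}
The last term ties $f$ to a function with a smaller modulus of continuity. As a result, the constraint on $f$ can be active only at short distances.

Truncating $f$ and $g$ at $\pm N/8$ does not increase the integral. By the Arzel\`a--Ascoli theorem there is thus a minimizer with $|f|,|g|\le N/8$. We fix one and introduce the Lipschitz functions
\[
h_i=\varphi_i-f,\qquad\eta=\beta'(h_1)+\beta'(h_2),\qquad\xi=\Gamma'(f-g).
\]
Note that $N^{r-2}\le\beta''(h_i)\le1$. None of the estimates below depends on the size of $\T$.

\begin{lemma}\label{lem:min}
The minimizer has the following properties.
\begin{enumerate}
\item[(i)] $g$ is a potential for $\xi$, and $f/2$ is a potential for $\eta-\xi$.
\item[(ii)] $\|\xi\|_{L^m}\le\|\eta\|_{L^m}$ for $2\le m\le\infty$, and $\|\beta'(h_i)\|_{L^1}\le2(\|\varphi_1\|_{L^1}+\|\varphi_2\|_{L^1})$.
\item[(iii)] $2Me^{-2n}\le|\nabla f|\le2M$ almost everywhere on $\{\eta\ne\xi\}$.
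\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) consists of the first-order conditions for \eqref{eq:Q}.

For (ii), let $\gamma$ be nondecreasing and locally Lipschitz, and let $\alpha>0$ be small. Each increment of $f-\alpha\gamma(f-g)$ is a convex combination of the corresponding increments of $f$ and $g$, so this function lies in $2K_M$. By (i), $\int(\eta-\xi)\gamma(f-g)\ge0$. The choice $\gamma=|\Gamma'|^{m-2}\Gamma'$ and H\"older's inequality give the first bound for finite $m$, and we may let $m\to\infty$. (This is the argument of \cite{BS} for gradient constraints.)

Similarly, $f-\alpha\gamma(f)\in2K_M$ and $g-\alpha\gamma(g)\in K_M$. As $\xi$ has the sign of $f-g$, we get
\[
\int\eta\,\gamma(f)\ge\int\xi\,\gamma(f)\ge\int\xi\,\gamma(g)\ge0.
\]
Let $\gamma$ tend to the sign function and use $|\beta'(h_i)+\beta'(f)|\le|\varphi_i|$. This yields $2\|\beta'(f)\|_{L^1}\le\|\varphi_1\|_{L^1}+\|\varphi_2\|_{L^1}$, and the second bound follows.

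For (iii), we have $|\xi|\le\|\eta\|_{L^\infty}\le N/2$ by (ii). Hence $|f-g|\le\Lambda\log(1+N/\nu)\le n$. Apply Lemma \ref{lem:pot} to $f/2$ and $\eta-\xi$. For almost all pairs of the resulting coupling,
\[
2c_M(z)=f(x)-f(y)\le c_M(z)+2n\qquad\text{and}\qquad|\nabla f(x)|=|\nabla f(y)|=2Me^{-c_M(z)}.
\]
Since the marginals add up to $|\eta-\xi|\,dx$, this proves (iii).
\end{proof}

The next lemma is the core of the argument. Up to a term of order $\nu$ and the error due to $A_1\ne A_2$, diffusion increases $\mathcal Q_M$ only where $|\nabla\varphi_i|$ is within a factor $H$ of $M$.

\begin{lemma}\label{lem:diff}
Let $\varphi_1,\varphi_2$ be supported in an open set $D\subset\T$, and let $A_i\in\A(\kappa_i,\Lambda)$ be matrix fields on $D$. Put $E_i=\{M/H<|\nabla\varphi_i|\le MH\}$. Then
\begin{align*}
-\sum_i\int_DA_i\nabla\varphi_i\cdot\nabla\beta'(h_i)&\le-\frac12\sum_i\kappa_i\int_D\beta''(h_i)|\nabla h_i|^2+4\Lambda\sum_i\kappa_i\int_D(\nu+\one_{E_i})|\nabla\varphi_i|^2\\
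&\quad+\frac{8M^2}{\kappa_1+\kappa_2}\int_D|A_1-A_2|^2.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry we may assume that $\kappa_1\le\kappa_2$, and also that $\kappa_2>0$. Write
\[
P_i=\nabla\varphi_i,\qquad F=\nabla f,\qquad Y=\nabla g,\qquad Z_i=\nabla h_i=P_i-F,\qquad b_i=\beta''(h_i),
\]
and $\Gamma''=\Gamma''(f-g)$. Then $\nabla\eta=b_1Z_1+b_2Z_2$ and $\nabla\xi=\Gamma''\,(F-Y)$. By Lemma \ref{lem:min}(i) and \eqref{eq:refl}, we have $\int\nabla(\eta-\xi)\cdot F\ge0$ and $\int\nabla\xi\cdot Y\ge2\int|\xi||Y|^2$. The sum of these inequalities reads
\[
\int_\T J\,dx\ge0,\qquad\text{where}\quad J=\nabla\eta\cdot F-\Gamma''\,|F-Y|^2-2|\xi||Y|^2.
\]
Outside $D$ we have $Z_i=-F$ and hence $J\le0$. Therefore $\int_DJ\ge0$.

On $D$, Young's inequality and $|F|\le2M$ give
\begin{align*}
-\sum_ib_iA_iP_i\cdot Z_i&=-\sum_ib_iA_iZ_i\cdot Z_i-b_2(A_2-A_1)F\cdot Z_2-A_1F\cdot\nabla\eta\\
&\le-\frac34\sum_i\kappa_ib_i|Z_i|^2+\frac{8M^2|A_1-A_2|^2}{\kappa_1+\kappa_2}-A_1F\cdot\nabla\eta.
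\end{align*}
If $\kappa_1=0$ we are done. Otherwise let $\bar A=A_1/\kappa_1\in\A(1,\Lambda)$. Since $\int_DJ\ge0$ and $\kappa_1\le\kappa_2$, it suffices to prove that, almost everywhere on $D$,
\begin{equation}\label{eq:pointwise}
\mathcal R:=2\Lambda J-\bar AF\cdot\nabla\eta\le\sum_i\Bigl(\frac14b_i|Z_i|^2+4\Lambda(\nu+\one_{E_i})|P_i|^2\Bigr).
\end{equation}

\emph{The set $\{\eta\ne\xi\}$.} The vector $V=2\Lambda F-\bar AF$ satisfies $V\cdot F\ge\Lambda|F|^2$ and $|V|\le3\Lambda|F|$, and we have $\mathcal R\le\sum_ib_iV\cdot Z_i$. Moreover,
\[
V\cdot Z_i\le\Lambda|F|\,(3|P_i|-|F|)\le\tfrac94\Lambda|P_i|^2.
\]
If $|P_i|\le|F|/3$, then $V\cdot Z_i\le0$. If $|P_i|\ge13\Lambda|F|$, then $|Z_i|\ge12\Lambda|F|$ and $V\cdot Z_i\le\frac14|Z_i|^2$. In the remaining case the point belongs to $E_i$, by Lemma \ref{lem:min}(iii). This proves \eqref{eq:pointwise}.

\emph{The set $\{\eta=\xi\}$.} Here $\nabla\eta=\nabla\xi=\Gamma''\,(F-Y)$ almost everywhere, so that
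\[
\mathcal R=\Gamma''\,(2\Lambda Y-\bar AF)\cdot(F-Y)-4\Lambda|\xi||Y|^2.
\]
The product is bounded by
\[
(2\Lambda Y-\bar AF)\cdot(F-Y)\le-|F|^2+3\Lambda|F||Y|-2\Lambda|Y|^2\le\min\bigl\{\tfrac98\Lambda|F|^2,\ \tfrac94\Lambda^2|Y|^2\bigr\}.
\]
By \eqref{eq:bG}, $\Gamma''\le\nu+|\xi|/\Lambda$. We multiply $\nu$ by the first entry of the minimum and $|\xi|/\Lambda$ by the second. The terms containing $|\xi||Y|^2$ then have a nonpositive sum, and
\[
\mathcal R\le2\Lambda\nu|F|^2\le4\Lambda\nu\,(|P_1|^2+|Z_1|^2).
\]
As $4\Lambda\nu\le\frac14N^{r-2}\le\frac14b_1$, inequality \eqref{eq:pointwise} holds here too.
\end{proof}

We can now evolve one piece of the test function. Let the coefficients be regular, fix $t\in[0,T]$, and let $v_i,\hat A_i$ be as in \eqref{eq:dual}. Let $G(\tau,\cdot)$ be a suitable dimensional multiple of the Hardy--Littlewood maximal function of $|\nabla v_1(\tau,\cdot)|$. Then, see e.g.\ \cite{CDL},
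\begin{equation}\label{eq:G}
|v_1(\tau,x)-v_1(\tau,y)|\le\frac{|x-y|}3\bigl(G(\tau,x)+G(\tau,y)\bigr),\qquad\|G(\tau)\|_{L^p}\lesssim\|\nabla v_1(\tau)\|_{L^p}.
\end{equation}
Norms in the variable $\tau$ are taken over $(0,t)$.

\begin{proposition}\label{prop:block}
Let $\delta\ge\eps$ and $N\ge N_0$. Let $\phi_1,\phi_2$ solve the two dual problems with the same datum $\psi\in C_c^\infty(B_{2N^2})$, where
\[
|\psi|\le N/8,\qquad|\nabla\psi|\le Ne^{-N}/\delta.
\]
Let $0\le\lambda\in L^\infty(0,t)$ satisfy $\int_0^t\lambda\le N/16$. Then there is a function $f$ on $\R^d$ with $|f|\le N/8$ and $|\nabla f|\le2e^{-N/8}/\delta$ such that
\[
\sum_i\int_{B_{N^2}}\beta(\phi_i(t)-f)\,dx\lesssim\|(G-\lambda)^+\|_{L^1(L^r)}^r+e^{-N^\sigma/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} Let $\chi=\chi_{1/\nu}$, $D=B_{2/\nu}$ and $\varphi_i=\chi\phi_i$. Then $|\varphi_i|\le N/8$, $\varphi_i(0)=\psi$, and
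\begin{equation}\label{eq:loc}
\partial_\tau\varphi_i=v_i\cdot\nabla\varphi_i+\nabla\cdot(\hat A_i\nabla\varphi_i)-\nabla\cdot(\phi_i\hat A_i\nabla\chi)-\nabla\chi\cdot(\phi_iv_i+\hat A_i\nabla\phi_i).
\end{equation}
Choose $L$ so large that $[-L/2,L/2]^d$ contains $D$ and the supports of $v_1,v_2$. We regard \eqref{eq:loc} as an equation on the torus $\T$ with fundamental domain $[-L,L)^d$. If one of two points of this domain lies in $[-L/2,L/2]^d$, their Euclidean distance is at most three times their distance in $\T$. So the first inequality in \eqref{eq:G} holds on $\T$ without the factor $1/3$.

Let $M_0\in[e^{-N/2}/\delta,\,e^{-N/4}/\delta]$, to be chosen in Step 4, and set
\[
M(\tau)=M_0\exp\Bigl(2\int_0^\tau\lambda\Bigr)\le\frac{e^{-N/8}}\delta,\qquad Q(\tau)=\mathcal Q_{M(\tau)}(\varphi_1(\tau),\varphi_2(\tau)).
\]
We have $c_{M_0}(\delta e^N/4)\ge N/4$, and thus $\min\{N/4,\,Ne^{-N}z/\delta\}\le c_{M_0}(z)$ by concavity. Hence $\psi\in K_{M_0}$ and $Q(0)=0$. By \eqref{eq:apriori} and Lemma \ref{lem:min}(ii), for all $\tau$ and all $1\le m\le\infty$,
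\begin{equation}\label{eq:poly}
\|\phi_i(\tau)\|_{L^m}+\|\beta'(h_i(\tau))\|_{L^m}+\kappa_i\|\nabla\phi_i\|_{L^2(L^2)}^2+\kappa_i\|\nabla\varphi_i\|_{L^2(L^2)}^2\le N^C.
\end{equation}
We call a term \emph{negligible} if it is bounded by a function whose integral over $(0,t)$ is at most $\nu N^C$.

\emph{Step 2: The derivative of $Q$.} Fix $\tau$, with minimizer $(f,g)$. Let $\pi_f$ and $\pi_g$ be the couplings that Lemma \ref{lem:pot} associates with the potentials $f/2$ and $g$, and put $\Pi=2\pi_f+\pi_g$. If $(\tilde f,\tilde g)$ is the minimizer at another time $\tilde\tau$, convexity and \eqref{eq:plan} give
\begin{align*}
Q(\tilde\tau)-Q(\tau)&\ge\sum_i\int\beta'(h_i)\bigl(\varphi_i(\tilde\tau)-\varphi_i(\tau)\bigr)-\int(\eta-\xi)(\tilde f-f)-\int\xi\,(\tilde g-g)\\
&\ge\sum_i\int\beta'(h_i)\bigl(\varphi_i(\tilde\tau)-\varphi_i(\tau)\bigr)-\iint\bigl(c_{M(\tilde\tau)}(z)-c_{M(\tau)}(z)\bigr)\,d\Pi.
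\end{align*}
The mass of $\Pi$ is bounded uniformly in $\tau$. Exchanging the two times, we see that $Q$ is Lipschitz. Both sides vanish at $\tilde\tau=\tau$, so their derivatives agree there for almost every $\tau$:
\begin{equation}\label{eq:dQ}
Q'=\sum_i\int\beta'(h_i)\,\partial_\tau\varphi_i\,dx-2\lambda\iint zc_M'(z)\,d\Pi.
\end{equation}

\emph{Step 3: Estimate of the derivative.} We insert \eqref{eq:loc} into \eqref{eq:dQ}. The advection terms can be written as
\begin{align*}
\sum_i\int\beta'(h_i)\,v_i\cdot\nabla\varphi_i&=\sum_i\int v_i\cdot\nabla\beta(h_i)+\int v_1\cdot\nabla\Gamma(f-g)+\int\beta'(h_2)(v_2-v_1)\cdot\nabla f\\
&\quad+\int v_1\cdot\bigl((\eta-\xi)\nabla f+\xi\nabla g\bigr).
\end{align*}
After an integration by parts, the first two terms on the right are together at most $aQ$, where $a=\sum_i\|(\nabla\cdot v_i)^-\|_{L^\infty}$. The third is at most $2N^Ce^{-N/8}\|v_1-v_2\|_{L^p}/\delta$, which is negligible because $\delta\ge\eps$. By \eqref{eq:plan} and \eqref{eq:G}, the fourth equals
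\[
\iint c_M'(z)\,\frac{x-y}z\cdot\bigl(v_1(x)-v_1(y)\bigr)\,d\Pi\le\iint zc_M'(z)\bigl(G(x)+G(y)\bigr)\,d\Pi.
\]
We add the last term of \eqref{eq:dQ}. Since $0\le zc_M'(z)\le1$, the sum is at most
\[
\int(G-\lambda)^+\bigl(2|\eta-\xi|+|\xi|\bigr)\le5\|(G-\lambda)^+\|_{L^r}\|\eta\|_{L^{r'}}\lesssim\|(G-\lambda)^+\|_{L^r}\,Q^{1/r'},
\]
where we used Lemma \ref{lem:min}(ii) with $m=r'\ge2$, and \eqref{eq:bG}.

To the diffusion terms we apply Lemma \ref{lem:diff} with the matrices $\hat A_i$. The term with the factor $\nu$ is negligible by \eqref{eq:poly}. So is the term with $|\hat A_1-\hat A_2|^2$: by H\"older's inequality and $\delta\ge\eps$, its time integral is at most $8e^{-N/4}|D|\lesssim e^{-N/4+dN^\sigma}$, and $\sigma<1$.

Since $|\nabla\chi|\le2\nu$, the last two terms of \eqref{eq:loc} contribute at most
\[
\frac{\kappa_i}4\int_D\beta''(h_i)|\nabla h_i|^2+C\nu^2\kappa_i\|\phi_i\|_{L^2}^2+C\nu\Bigl(N\|v_i\|_{L^p}\|\beta'(h_i)\|_{L^{p'}}+\kappa_i\|\nabla\phi_i\|_{L^2}\|\beta'(h_i)\|_{L^2}\Bigr).
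\]
The first of these terms uses up half of the negative term in Lemma \ref{lem:diff}, and the others are negligible. In the remaining half we use that $\beta''(h_i)|\nabla h_i|^2\ge\frac14N^{r-2}|\nabla\varphi_i|^2$ wherever $|\nabla\varphi_i|>MH$. Up to negligible terms, we have shown that
\[
Q'+\frac{N^{r-2}}{16}\sum_i\kappa_i\int_{\{|\nabla\varphi_i|>MH\}}|\nabla\varphi_i|^2\le aQ+C\|(G-\lambda)^+\|_{L^r}Q^{1/r'}+4\Lambda\sum_i\kappa_i\int_{E_i}|\nabla\varphi_i|^2.
\]

\emph{Step 4: Choice of $M_0$.} For $\mu\ge0$ let
\[
X(\mu)=\sum_i\kappa_i\int_0^t\int_{\{|\nabla\varphi_i(\tau)|>\mu\exp(2\int_0^\tau\lambda)\}}|\nabla\varphi_i|^2\,dx\,d\tau.
\]
This function is nonincreasing, it does not depend on $M_0$, and $X(0)\le N^C$. Gronwall's lemma, followed by Young's inequality to absorb $(\sup Q)^{1/r'}$, gives a constant $C_1\ge1$, independent of $N$ and $M_0$, such that
\begin{equation}\label{eq:hole}
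\sup Q+N^{r-2}X(M_0H)\le C_1\Bigl(\|(G-\lambda)^+\|_{L^1(L^r)}^r+\nu N^C+X(M_0/H)-X(M_0H)\Bigr).
\end{equation}
Put $\vartheta=N^{r-2}/C_1$. We claim that some admissible $M_0$ satisfies
\begin{equation}\label{eq:choice}
X(M_0/H)-X(M_0H)\le\vartheta X(M_0H)+\nu X(0).
\end{equation}
Let $\mu_j=H^{2j}e^{-N/2}/\delta$ and $j_*=\lfloor N/(8\log H)\rfloor$. Each $M_0=H\mu_j$ with $0\le j<j_*$ is admissible. If $X(\mu_j)\le(1+\vartheta)X(\mu_{j+1})$ for one of these $j$, then \eqref{eq:choice} holds for that $j$. Otherwise
\[
X(\mu_{j_*-1})\le(1+\vartheta)^{1-j_*}X(0)\le\nu X(0),
\]
because $\vartheta j_*\gtrsim N^{r-1-\sigma}=N^{2\sigma}$. Then \eqref{eq:choice} holds for $j=j_*-1$.

Inserting \eqref{eq:choice} into \eqref{eq:hole}, we obtain $Q(t)\lesssim\|(G-\lambda)^+\|_{L^1(L^r)}^r+\sqrt\nu$. As $\varphi_i=\phi_i$ on $B_{N^2}$, the periodic extension of the minimizer $f$ at time $t$ has the required properties.
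\end{proof}

It remains to add up the pieces. Their number is of order $\log\log(1/\delta)$, so a uniform bound on each of them would not suffice. The subtraction of $\lambda$ makes them summable, by a splitting of Marcinkiewicz type.

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:sol} and \eqref{eq:KR}, we may assume that the coefficients are regular and that \eqref{eq:moment} holds for $\theta_1$ and $\theta_2$. If $\delta<\eps<\infty$, then \eqref{eq:D} shows that
\[
\D_\eps(\theta_1,\theta_2)\le\D_\delta(\theta_1,\theta_2)\le\D_\eps(\theta_1,\theta_2)+\|\theta_1-\theta_2\|_{L^1}\log(\eps/\delta).
\]
So we may also assume that $\delta\ge\eps$. Fix $t\in[0,T]$ and a bounded $\zeta\in K_{1/\delta}$. Put
\[
U=\|G\|_{L^1(L^p)}\lesssim\|\nabla u_1\|_{L^1(L^p)},\qquad N_1=N_0+16U,
\]
and let $N$ range over $N_1,2N_1,4N_1,\dots$

\emph{Decomposition of $\zeta$.} The functions $\zeta^N=\rho_{\delta e^N}*\zeta$ satisfy
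\[
|\zeta-\zeta^N|\le\log(1+e^N)\le2N,\qquad|\nabla\zeta^N|\le C_dNe^{-N}/\delta.
\]
Let $N_*$ be the first $N$ with $Ne^{-N}/\delta<1$, and write
\[
\zeta=(\zeta-\zeta^{N_1})+\zeta^{N_*}+\sum_{N<N_*}(1-\chi_{N^2})(\zeta^N-\zeta^{2N})+\sum_{N<N_*}\chi_{N^2}(\zeta^N-\zeta^{2N}).
\]
We integrate against $\theta_1(t)-\theta_2(t)$, which has mean zero. The first term contributes $O(N_1)$. The second is $C_d$-Lipschitz and contributes $O(1)$ by \eqref{eq:moment}. Again by \eqref{eq:moment}, the third contributes $\sum_NO(N\cdot N^{-2})=O(1)$.

Since $Ne^{-N}/\delta\ge1$ for $N<N_*$, the terms of the last sum have the form $C_d'\psi_N$, where $C_d'$ is a fixed dimensional constant and $\psi_N$ satisfies the hypotheses of Proposition \ref{prop:block}. We apply the proposition with
\[
\lambda_N(\tau)=\frac N{16U}\|G(\tau)\|_{L^p},
\]
or $\lambda_N=0$ if $U=0$. Denote the resulting functions by $\phi_{i,N}$ and $f_N$, and let $w_{i,N}=|\phi_{i,N}(t)-f_N|\one_{B_{N^2}}\le N$. By \eqref{eq:duality} and the moment bound on the data,
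\[
\int(\theta_1(t)-\theta_2(t))\psi_N\le\int(\theta_1^0-\theta_2^0)f_N+\sum_i\int|\theta_i^0|\,w_{i,N}+\frac CN.
\]
From now on all sums are over $N<N_*$. For $b=|x-y|/\delta$ we have
\[
\sum_N|f_N(x)-f_N(y)|\le\sum_N\min\{N,\,2e^{-N/8}b\}\le C_d\log(1+b).
\]
This is clear for $b\le1$, and for $b>1$ one splits the sum at $N=16\log b$. By \eqref{eq:KR}, therefore,
\begin{equation}\label{eq:almost}
\int(\theta_1(t)-\theta_2(t))\zeta\le C_d\,\D_\delta(\theta_1^0,\theta_2^0)+C(1+U)+C_d\sum_i\int|\theta_i^0|\sum_Nw_{i,N}.
\end{equation}

\emph{Summation of the errors.} We fix $i$ and drop it from the notation. Let $m=p$ if $p<\infty$, and $m=\max\{q',3\}$ if $p=\infty$. Then $r<m<\infty$ and $m'\le q$. We claim that
\begin{equation}\label{eq:sum}
\sum_NN^{m-r}\int\beta(w_N)\,dx\lesssim(1+U)^m.
\end{equation}
The terms $e^{-N^\sigma/2}$ from Proposition \ref{prop:block} contribute $O(1)$. If $p=\infty$ or $U=0$, there are no others, since $\lambda_N\ge G$. Otherwise, consider the probability measure $d\mathsf m=U^{-1}\|G(\tau)\|_{L^p}\,d\tau$ and the function $\tilde G=UG/\|G(\tau)\|_{L^p}$. By Jensen's inequality,
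\[
\|(G-\lambda_N)^+\|_{L^1(L^r)}^r=\Bigl(\int\|(\tilde G-N/16)^+\|_{L^r}\,d\mathsf m\Bigr)^r\le\iint\tilde G^r\one_{\{16\tilde G>N\}}\,dx\,d\mathsf m.
\]
We multiply by $N^{p-r}$ and sum the geometric series. The result is at most $C\iint\tilde G^p\,dx\,d\mathsf m=CU^p$, which proves \eqref{eq:sum}.

Split $w_N=w_N^\flat+w_N^\sharp$, where $w_N^\flat=w_N\one_{\{w_N\le1\}}$. With $\bar m=\max\{m,2\}$ we have $(w_N^\flat)^{\bar m}\lesssim\beta(w_N)$, so \eqref{eq:sum} gives
\[
\sum_N\|w_N^\flat\|_{L^{\bar m}}\lesssim\sum_NN^{-(m-r)/\bar m}(1+U)^{m/\bar m}\lesssim1+U.
\]
For the other part let $W=\sum_Nw_N^\sharp$. At a point where $W>0$, the terms with $N\le W/4$ add up to at most $W/2$. H\"older's inequality then yields
\[
\frac W2\le\sum_{N>W/4}w_N^\sharp\lesssim W^{-(m-r)/r}\Bigl(\sum_NN^{m-r}(w_N^\sharp)^r\Bigr)^{1/r}.
\]
Since $(w_N^\sharp)^r\lesssim\beta(w_N)$, this means that $W^m\lesssim\sum_NN^{m-r}\beta(w_N)$. By \eqref{eq:sum}, $\|W\|_{L^m}\lesssim1+U$.

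Both $m'$ and $\bar m'$ lie in $[1,q]$. Hence the last term of \eqref{eq:almost} is $O(1+U)$. Taking the supremum over $\zeta$ and $t$ proves \eqref{eq:main}.
\end{proof}

\section{Uniqueness for singular velocity fields: Proof of Theorem \ref{thm:2}}\label{s:uniq}

Uniqueness needs no uniformity in $\kappa$. We can therefore replace \eqref{eq:Q} by the orthogonal projection onto a multiple of $K_M$. In this section $\|\omega\|$ denotes the total variation in space, and we put $a=0$ in case (b), where $u$ is divergence-free.

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:Hk}, $k\in L^1+L^\infty$. Hence $u\in L^1(L^1+L^\infty)$, and $u\theta\in L^1(L^1)$ for every $\theta\in L^\infty(L^1\cap L^\infty)$. Existence follows by regularizing the coefficients as in Section \ref{s:tools} and passing to a weak limit, since the a priori bounds involve only the lower bound on $\nabla\cdot u$.

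For uniqueness, let $\theta$ be a solution with $\theta^0=0$, normalized so that $\|\theta(t)\|_{L^1}\le1$ and $\|\theta(t)\|_{L^\infty}\le1$. For integers $M\ge3$ let $\alpha=4/\log M$, and let $\mathsf P$ be the projection in $L^2(\R^d)$ onto the closed convex set $\mathcal K=\alpha K_M\cap L^2$. It is the gradient of the $C^1$ functional
\[
\Psi(\theta)=\max_{g\in\mathcal K}\int\Bigl(\theta g-\frac{g^2}2\Bigr)dx.
\]
Put $g=\mathsf P\theta$ and $h=\theta-g$. In the first two steps we fix a time at which $\theta\in H^1$.

\emph{Step 1: The projection.} As in the proof of Lemma \ref{lem:min}, $\int h\,\gamma(g)\ge0$ for every nondecreasing Lipschitz $\gamma$ with $\gamma(0)=0$. We choose $\gamma(g)=(g-1)^+-(g+1)^-$, then approximations of the sign function, and then $\gamma(g)=g$. This gives
\[
\|g\|_{L^\infty}\le1,\qquad\|g\|_{L^1}\le1,\qquad\Psi(\theta)\ge\tfrac12\|g\|_{L^2}^2.
\]
The map $\mathsf P$ is a contraction of $L^2$ that commutes with translations, so $\|\nabla g\|_{L^2}\le\|\nabla\theta\|_{L^2}$. Every function in $C_c^\infty$ with values in $[-1,1]$ belongs to $\mathcal K$ for large $M$, by the choice of $\alpha$ and the concavity of $c_M$. Thus $g\to\theta$ in $L^2$. Together with the gradient bound, this implies
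\begin{equation}\label{eq:H1}
h\to0\quad\text{in }H^1\quad\text{as }M\to\infty.
\end{equation}
Finally, a bounded $\tilde g\in K_M$ is a bounded pointwise limit of compactly supported elements of $K_M$, namely of its truncations between $\pm(\|\tilde g\|_{L^\infty}-c_M(\operatorname{dist}(x,B_R)))^+$. As $h\in L^1$, the variational inequality of the projection shows that $g/\alpha$ is a potential for $h$.

\emph{Step 2: The commutator.} Consider
\[
\Theta_M=\int h\,u\cdot\nabla g\,dx=\int k_M(w)\cdot d\omega(w),\qquad k_M(w)=\int h(x)\,k(x-w)^{\mathsf T}\nabla g(x)\,dx.
\]
We claim that
\begin{equation}\label{eq:comm}
|\Theta_M|\lesssim\|\omega\|\qquad\text{and}\qquad\lim_{M\to\infty}\Theta_M=0.
\end{equation}
With $\varrho=\min\{|x-w|,|y-w|\}$, assumption \eqref{eq:Hk} gives $|k(x-w)-k(y-w)|\lesssim\min\{\varrho^{1-d},z\varrho^{-d}\}$. Let $\pi$ be the coupling of $h^+$ and $h^-$ from Lemma \ref{lem:pot}. Since $h$ is bounded in $L^1\cap L^\infty$, \eqref{eq:plan} yields
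\[
|k_M(w)|\le\alpha\iint\frac{|k(x-w)-k(y-w)|}{z+1/M}\,d\pi\lesssim\alpha\int|h(x)|\,\frac{\min\{M,|x-w|^{-1}\}}{|x-w|^{d-1}}\,dx\lesssim\alpha\log M=4.
\]
This is the bound in \eqref{eq:comm}.

In case (a), this bound reduces the convergence to $\omega\in C_c^\infty$. Then $u$ is bounded, and $|\Theta_M|\le\|u\|_{L^\infty}\|h\|_{L^2}\|\nabla\theta\|_{L^2}\to0$.

In case (b) we argue as for Wente's inequality \cite{Wente}. Use polar coordinates $(\varrho,\vartheta)$ about $w$, and let $\bar h(\varrho)$ be the mean of $h$ over the circle of radius $\varrho$. By Wirtinger's inequality,
\[
|k_M(w)|=\frac1{2\pi}\Bigl|\int_0^\infty\!\!\int_0^{2\pi}(h-\bar h)\,\partial_\vartheta g\,d\vartheta\,\frac{d\varrho}\varrho\Bigr|\le\frac1{2\pi}\|\nabla h\|_{L^2}\|\nabla g\|_{L^2}.
\]
By \eqref{eq:H1}, this tends to zero uniformly in $w$. Thus \eqref{eq:comm} holds in both cases.

\emph{Step 3: Conclusion.} For almost every $t$,
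\begin{equation}\label{eq:chain}
\Psi(\theta(t))=\int_0^t\!\!\int(u\theta-A\nabla\theta)\cdot\nabla g\,dx\,d\tau.
\end{equation}
To see this, extend $\theta$ and the flux $u\theta-A\nabla\theta$ by zero to negative times and average them over $(t-\ell,t)$. For the averages, the identity is the chain rule in $L^2$. As $\ell\to0$, the averaged flux converges strongly in $L^1(L^1)+L^2(L^2)$. The gradients of the projected averages are bounded in $L^\infty(L^\infty)\cap L^2(L^2)$ and converge weakly-$*$ to $\nabla g$. This proves \eqref{eq:chain}.

In \eqref{eq:chain} we use
\[
\int\theta\,u\cdot\nabla g=\Theta_M+\int u\cdot\nabla\frac{g^2}2\le\Theta_M+a\,\Psi(\theta),\qquad-\int A\nabla\theta\cdot\nabla g\le\Lambda\kappa\|\nabla\theta\|_{L^2}\|\nabla h\|_{L^2}.
\]
Gronwall's lemma then gives, for almost every $t$,
\[
\frac12\|g(t)\|_{L^2}^2\le\Psi(\theta(t))\le e^{\|a\|_{L^1}}\int_0^T\bigl(|\Theta_M|+\Lambda\kappa\|\nabla\theta\|_{L^2}\|\nabla h\|_{L^2}\bigr)\,d\tau.
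\]
By \eqref{eq:H1}, \eqref{eq:comm} and dominated convergence, the right-hand side tends to zero as $M\to\infty$. The left-hand side tends to $\frac12\|\theta(t)\|_{L^2}^2$. Hence $\theta=0$.
\end{proof}

\end{document}
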